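\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\mh}{m_H}
\newcommand{\mz}{m_Z}
\newcommand{\GaH}{\Gamma_H}
\newcommand{\SM}{{\rm SM}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eqn}[1]{Eq.\,(\ref{#1})}

\begin{document}

\title{Off-shell $Z$ effects in the Higgs width determination\\ at a linear collider and their limitation by unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $Z$ recoil method infers the total Higgs width from $e^+e^-\to ZH$, although the decay $H\to Ze^+e^-$ involves a $Z$ boson of very different virtuality. Existing analyses connect the two processes through a constant coupling or an effective theory truncated at dimension six. We replace these assumptions by analyticity and unitarity. The result holds for arbitrary form factors, provided that the electrons couple through vector currents and that no new state contributes below a mass $M$. Light particles are treated at Born level, and the heavy sector to all orders. The two CP-even form factors combine into one analytic function of the signed energy $\pm\sqrt s$, so that the decay lies between the production data and follows by interpolation. We bound the error in closed form. For data at $250$, $350$ and $500$\,GeV and Standard Model-like rates, unitarity alone limits the model dependence of the width to less than $0.6\%$ for $M\ge1.5$\,TeV, and to less than $0.1\%$ for $M\ge2$\,TeV. The bound is optimal within a factor $1.3$. Data at $250$\,GeV alone leave an uncertainty of order one even for $M=5$\,TeV. The statistical cost of the method is estimated for an ideal detector.
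\end{abstract}

\section{Introduction}
\label{sec:intro}

The Higgs boson found at the Large Hadron Collider (LHC)~\cite{discovery} has a total width $\GaH$ of about $4$\,MeV in the Standard Model (SM). This is far too small to be seen in a line shape. The width is nevertheless needed to turn measured branching ratios into couplings, and it has to be inferred indirectly.

One approach compares on- and off-shell rates in $H\to VV^{(*)}$~\cite{offshell}. It requires that the couplings do not depend on the Higgs virtuality. The ways in which this can fail have been studied extensively~\cite{loopholes,Stylianou}. Liebler, Moortgat-Pick and Weiglein~\cite{LMW} examined the approach at a linear collider and found it limited also by destructive interference. They preferred the $Z$ recoil method for its precision and its model independence. They showed that off-shell Higgs contributions affect it only at the sub-permil level near threshold.

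The recoil method, however, contains a second off-shell particle. It obtains $\GaH$ as a partial width divided by a branching ratio, and it takes the partial width from $\sigma(e^+e^-\to ZH)$. The virtual $Z$ boson has a mass above $216$\,GeV in production and below $34$\,GeV in the decay. Barklow et al.~\cite{Barklow} showed that a single momentum-dependent operator spoils the relation between the two. They restored it by a global fit in the SM effective field theory (SMEFT), with projected errors on $\GaH$ of $2.4\%$ at $250$\,GeV and $1.5\%$ after adding $500$\,GeV. Such fits remain the standard treatment~\cite{Armadillo}. They take the Higgs boson to be part of a doublet and omit operators beyond dimension six. General form factors for production and decay, and the crossing relation between them, were given in Refs.~\cite{Isidori,Beneke}. There, too, the momentum dependence is fixed by a truncated expansion. We know of no bound on the error that the omitted terms induce in $\GaH$.

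In this work we determine the width without truncation and derive such a bound. Our tool is the method of unitarity bounds of Meiman and Okubo, which Boyd, Grinstein and Lebed applied to semileptonic $B$ decays~\cite{BGL}. The interpolation theory that we use is standard in that field~\cite{Abbas}. Our results are the following.
\begin{itemize}
\item[$\triangleright$] We construct the partial width $\Gamma(H\to Ze^+e^-)$ from $e^+e^-\to ZH$ at energies $\sqrt{s_i}$. Its error is bounded by a known constant times approximately $\prod_i s_i/(4M^2)$, where $M$ is the mass of the lightest new state that contributes. The bound, \eqn{eq:main}, needs neither weak coupling nor a doublet structure, and no input from the $Z$ pole or from $W$ pair production.
\item[$\triangleright$] We show that no use of the same data can improve the bound by more than a factor $1.3$. In particular, the recoil method at a single energy is not model independent.
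\item[$\triangleright$] We identify the combination of production data that is poorly measured near threshold. Omitting it gives a statistical error of about $1\%$ in an ideal detector.
\end{itemize}
All numbers are evaluations of the formulas below. We use $\mh=125$\,GeV, $\mz=91.19$\,GeV, $v=246.2$\,GeV and $s_W^2=0.231$.

The paper is organised as follows. Section~\ref{sec:basics} relates production and decay and states our assumptions. Section~\ref{sec:offshell} treats the dependence on the $Z$ virtuality. The bound on the width and its optimality are derived in Section~\ref{sec:width} and applied in Section~\ref{sec:LC}. Section~\ref{sec:higher} addresses higher-order effects, and Section~\ref{sec:conclusions} contains our conclusions.

\section{Relation of Higgsstrahlung to the decay $H\to Ze^+e^-$}
\label{sec:basics}

Let $k$ and $q$ be the outgoing momenta of the on-shell $Z$ boson and of the massless lepton pair, and define
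\begin{align}
s=q^2,\qquad w=k\cdot q=\tfrac12(\mh^2-\mz^2-s),\qquad \lambda=4(w^2-\mz^2s).
\end{align}
The zeros of $\lambda$ lie at $s=m_\pm^2$, where $m_\pm=\mh\pm\mz$. The decay has $s\le m_-^2$ and Higgsstrahlung has $s\ge m_+^2$. For a lepton current $j_\mu$ of chirality $\chi=L,R$, the general amplitude of both processes is~\cite{Isidori}
\begin{align}
\label{eq:amp}
\mathcal M_\chi=\frac{g_Z^2g_\chi\mz}{s-\mz^2}\,j_\mu\epsilon^*_\nu
\left[A_1g^{\mu\nu}+A_2\frac{wg^{\mu\nu}-k^\mu q^\nu}{\mz^2}
+A_3\frac{\varepsilon^{\mu\nu\rho\sigma}k_\rho q_\sigma}{\mz^2}\right].
\end{align}
Here $g_Z=2\mz/v$, $g_L=s_W^2-\frac12$ and $g_R=s_W^2$. The form factors $A_i(s)$ depend on $\chi$, which we do not display. In the SM, $A_1=1$ and $A_2=A_3=0$ at tree level.

In the rest frame of the pair, $j_\mu$ is $\sqrt{2s}$ times a unit polarisation vector. Up to signs, the bracket in \eqn{eq:amp} then gives $L/(\mz\sqrt s)$ for a longitudinal and $T\pm i\sqrt\lambda A_3/(2\mz^2)$ for a transverse $Z$ boson, where
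\begin{align}
L=wA_1+sA_2,\qquad T=A_1+\frac{w}{\mz^2}A_2 .
\end{align}
We sum over $Z$ polarisations and average over the lepton direction. With $G_\chi=g_Z^4g_\chi^2$ the squared amplitude becomes $2G_\chi\cS/[3(s-\mz^2)^2]$, where
\begin{align}
\label{eq:S}
\cS=|L|^2+2\mz^2s|T|^2+\frac{s\lambda}{2\mz^2}|A_3|^2,\qquad \cS_\SM=w^2+2\mz^2s .
\end{align}
The fully polarised cross section and the decay spectrum are
\begin{align}
\label{eq:rates}
\sigma_\chi=\frac{G_\chi\sqrt\lambda\,\cS}{24\pi s^2(s-\mz^2)^2},\qquad
\frac{d\Gamma_\chi}{ds}=\frac{G_\chi\sqrt\lambda\,\cS}{384\pi^3\mh^3(s-\mz^2)^2}.
\end{align}
As a check, $A_2=-\zeta_Z$ changes the cross section at $250$\,GeV by the fraction $-6sw\zeta_Z/\cS_\SM=5.7\,\zeta_Z$, in agreement with Ref.~\cite{Barklow}.

We make two assumptions.
\begin{itemize}
\item[(A)] The electrons couple through vector currents, so that \eqn{eq:amp} is the complete amplitude. This covers any new sector that couples only to the SM bosons, as well as any number of $Z'$ bosons. It excludes chirality-flipping interactions and heavy leptons in the $t$-channel.
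\item[(B)] The $A_i$ are analytic in the $s$-plane cut along $s\ge M^2$, with $M\ge1$\,TeV, apart from the simple photon poles of $A_2$ and $A_3$ at $s=0$. They are real below the cut, continuous up to it, and grow at most like a power.
\end{itemize}
Assumption (B) omits loops of light particles, to which we return in Section~\ref{sec:higher}. It places no restriction on the strength of the heavy sector or on CP violation. Exotic Higgs decays into light states are allowed, as long as these states do not contribute to \eqn{eq:amp}.

With polarised beams, the recoil cross section and the angular distributions~\cite{Beneke} determine $A_1$, $A_2$ and $A_3$ for each chirality and energy, up to a common sign. We regard the relative signs at different energies as part of the data. A sign change would require a zero of the amplitude in between, which can be searched for in radiative-return events. Otherwise our result applies to each choice of signs separately.

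The residues of the photon poles are the on-shell $H\to Z\gamma$ amplitudes, and we regard them as data too. They are loop suppressed in the SM. Their size follows from $\GaH\,{\rm BR}(H\to Z\gamma)$, and their signs and CP composition from the interference in $H\to Ze^+e^-$. Where they matter, \eqn{eq:main} below becomes an implicit inequality for $\GaH$.

\section{Off-shell $Z$ contributions in production and decay}
\label{sec:offshell}

\subsection{Form factors as functions of the signed energy}

The amplitudes $L$ and $T$ are not independent, since they are proportional at $s=m_\pm^2$. Both constraints are solved by working with $E=\pm\sqrt s$, a device known from MacDowell's treatment of meson--baryon scattering~\cite{MacDowell}. We define
\begin{align}
\Phi(E)=A_1(E^2)+\frac{E}{\mz}A_2(E^2),\qquad \Psi(E)=\frac{E}{\mz}A_3(E^2).
\end{align}
Direct multiplication gives
\begin{align}
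\label{eq:alpha}
L\pm\mz E\,T=\alpha(\pm E)\Phi(\pm E),\qquad
\alpha(E)=w+\mz E=-\tfrac12(E-m_+)(E+m_-).
\end{align}
Hence
\begin{align}
\label{eq:Ssplit}
\cS=\tfrac12|\alpha(E)\Phi(E)|^2+\tfrac12|\alpha(-E)\Phi(-E)|^2+\tfrac12\lambda|\Psi(E)|^2+\mz^2s|T|^2 .
\end{align}
The functions $\Phi$ and $\Psi$ are analytic in the $E$-plane cut along $|E|\ge M$ on the real axis, apart from simple poles at $E=0$. A run at the energy $E_i$ measures them at both $E_i$ and $-E_i$. The decay probes $|E|\le m_-$, which lies between these points.

\subsection{Constraint from unitarity}

The only information about high energies that we need is the moment
\begin{align}
\Omega_\chi=\int_{M^2}^\infty\frac{ds}{s}\,\sigma_\chi(s).
\end{align}
By (A) the process has angular momentum $J=1$. Partial-wave unitarity limits the inelastic cross section in this wave to $3\pi/p^2=12\pi/s$, where $p$ is the beam momentum. Therefore
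\begin{align}
\label{eq:unit}
\Omega_\chi\le\frac{12\pi}{M^2}.
\end{align}

We map the cut $E$-plane onto the unit disc by
\begin{align}
u(E)=\frac{E}{M+\sqrt{M^2-E^2}},\qquad E=\frac{2Mu}{1+u^2},
\end{align}
and write $u_\pm=u(m_\pm)$ and $u_Z=u(\mz)$. The cuts correspond to $u=e^{i\theta}$, with $E=M/\cos\theta$. For real $|a|<M$ the function
\begin{align}
o_a(u)=\frac{(1-u(a)\,u)^2}{1+u(a)^2}
\end{align}
has no zero in the closed disc. On the circle it satisfies $|o_a|=1-(a/M)\cos\theta=|E-a|/|E|$. With
\begin{align}
P=o_{m_+}o_{-m_+}o_{m_-}o_{-m_-},\qquad D=o_{\mz}o_{-\mz},
\end{align}
we thus have $\lambda=s^2|P|$, $s-\mz^2=s|D|$ and $|\alpha|=\frac s2|o_{m_+}o_{-m_-}|$ on the cuts.

We insert \eqn{eq:Ssplit} into \eqn{eq:rates} and drop its last term, which is non-negative. This gives
\begin{align}
\Omega_\chi\ge\frac{G_\chi}{96\pi}\int_{|E|>M}\frac{dE}{|E|^3}\,
\frac{|P|^{1/2}|o_{m_+}o_{-m_-}|^2|\Phi|^2+2|P|^{3/2}|\Psi|^2}{|D|^2}.
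\end{align}
The measure is $|dE|/|E|^3=|1-u^4|\,d\theta/(4M^2)$ with $0<\theta<\pi$. The integrand takes the same values on the lower half of the circle, because the form factors are real below the cut. We define $f=\varphi\,\Phi$ and $f_3=\varphi_3\Psi$ with
\begin{align}
\label{eq:outer}
\varphi=\frac{(1-u^4)^{1/2}P^{1/4}o_{m_+}o_{-m_-}}{D},\qquad
\varphi_3=\frac{\sqrt2\,(1-u^4)^{1/2}P^{3/4}}{D}.
\end{align}
Denoting by $\|f\|^2$ the mean of $|f|^2$ over the circle, we arrive at
\begin{align}
\label{eq:norm}
\|f\|^2+\|f_3\|^2\le\eta_\chi^2\equiv\frac{384\,M^2\Omega_\chi}{G_\chi}.
\end{align}

Let $c/u$ be the photon pole of $f$. By (B), $f-c/u$ becomes bounded after multiplication by a power of $1+u^2$. It is therefore in the Smirnov class, and a function of this class with square-integrable boundary values lies in the Hardy space $H^2$~\cite{Duren}. In other words, its Taylor coefficients are square summable, and the sum equals its squared norm. The same holds for $f_3$.

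\subsection{Interpolation between the collision energies}

We choose a set of nodes $e_j$ among the points $\pm E_i$, where $E_i<M$ are the collision energies, and set $u_j=u(e_j)$. Define
\begin{align}
\label{eq:interp}
B(u)=\prod_j\frac{u-u_j}{1-u_ju},\qquad
\hat f(u)=\frac cu+\sum_j\left[f(u_j)-\frac{c}{u_j}\right]\frac{B(u)}{B'(u_j)(u-u_j)} .
\end{align}
The estimate $\hat\Phi=\hat f/\varphi$ depends only on the data and on $M$. Its even and odd parts give estimates of $A_1$ and $A_2$. We construct $\hat\Psi=\hat f_3/\varphi_3$ in the same way, with a product $B_3$ that always contains both nodes $\pm E_i$ for every energy used.

The difference $f-\hat f$ is regular at $u=0$ and vanishes at the nodes. Since $|B|=1$ on the circle, it equals $Bh$ with $h\in H^2$. The functions $1/u$ and $1/(u-u_j)$ contain only negative Fourier modes on the circle. Hence every term of $\hat f$ is orthogonal to $Bh$, and $\|f\|^2=\|\hat f\|^2+\|h\|^2$. With \eqn{eq:norm} we obtain
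\begin{align}
\label{eq:remainder}
\Phi-\hat\Phi=\frac{Bh}{\varphi},\qquad
\Psi-\hat\Psi=\frac{B_3h_3}{\varphi_3},\qquad
\|h\|^2+\|h_3\|^2\le\eta_\chi^2 .
\end{align}
The function $h_3$ is odd, because $f_3$ is odd and its nodes are symmetric.

For $M\to\infty$, \eqn{eq:interp} reduces to Lagrange interpolation in $E$ of $\Phi$ minus its pole. At dimension six, $A_1$ is linear in $s$ and $A_2$ is a constant plus the photon pole~\cite{Isidori}. Three nodes then reproduce $\Phi$ exactly in this limit, whatever the origin of the operators.

\section{Constraints on the Higgs width}
\label{sec:width}

\subsection{Bound on the model dependence}

We now propagate \eqn{eq:remainder} to the decay, where $u$ is real and $|u|\le u_-$. For a function $x(u)$ with even and odd parts $x_e$ and $x_o$, let
\begin{align}
[x]=|x_e|+\sqrt2\,|x_o| .
\end{align}
Multiplying out shows that $[xy]\le[x][y]$.

At each $s$ in the decay region, $\sqrt\cS$ is a seminorm in the form factors. By \eqn{eq:S}, the even part $x_e$ of $\Phi$ alone gives $\cS=|x_e|^2\cS_\SM$. The odd part alone gives $\cS=|x_o|^2(\mz^2s+2w^2)\le2|x_o|^2\cS_\SM$. Moreover $\lambda/2\le2w^2\le2\cS_\SM$. The errors $\delta\Phi=\Phi-\hat\Phi$ and $\delta\Psi=\Psi-\hat\Psi$ therefore satisfy
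\begin{align}
\label{eq:Sdelta}
\cS[\delta\Phi,\delta\Psi]\le\left([\delta\Phi]^2+2|\delta\Psi|^2\right)\cS_\SM .
\end{align}
We bound the three factors of $\delta\Phi=Bh/\varphi$ in turn. For $M\ge1$\,TeV we have $u_+\le0.110$ and $u_-\le0.017$.

A pair of nodes $\pm E_i$ contributes to $B$ the even factor $(u^2-u_i^2)/(1-u_i^2u^2)$, whose modulus is at most $u_i^2$. An unpaired node contributes
\begin{align}
\frac{u-u_j}{1-u_ju}=\frac{-u_j(1-u^2)+u(1-u_j^2)}{1-u_j^2u^2}.
\end{align}
Its even part is bounded by $|u_j|$ and its odd part by $|u|$. Thus
\begin{align}
\label{eq:beta}
[B]\le\beta\equiv\prod_{\rm pairs}u_i^2\prod_{\rm unpaired}\left(|u_j|+\sqrt2\,u_-\right),
\qquad |B_3|\le\beta .
\end{align}

The Cauchy--Schwarz inequality for the even and odd Taylor coefficients of $h$ gives
\begin{align}
[h]\le\left(\frac{1+2u^2}{1-u^4}\right)^{1/2}\|h\|\le1.0003\,\|h\| .
\end{align}

From \eqn{eq:outer},
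\begin{align}
\frac1\varphi={}&\frac{(1+u_+^2)^{3/2}(1+u_-^2)^{3/2}(1-u_Z^2u^2)^2}
{(1+u_Z^2)^2\sqrt{(1-u^4)(1-u_+^2u^2)(1-u_-^2u^2)}}\nonumber\\
&\times\frac{1}{(1-u_+u)^2(1+u_-u)^2}.
\end{align}
The first line is even and at most $1.0187$. Since $[(1-au)^{-1}]=(1+\sqrt2|au|)/(1-a^2u^2)$, the second line contributes at most $1.0062$. Altogether $[\delta\Phi]\le1.026\,\beta\|h\|$.

For the CP-odd part we use $\varphi_3>1$ and $|h_3|\le|u|(1-u^4)^{-1/2}\|h_3\|$, which give $\sqrt2|\delta\Psi|\le0.03\,\beta\|h_3\|$. \eqn{eq:Sdelta} then yields
\begin{align}
\label{eq:Sbound}
\cS[\delta\Phi,\delta\Psi]\le(1.026\,\beta\eta_\chi)^2\,\cS_\SM
\end{align}
at every point of the decay spectrum.

Let $\Gamma$ be the width for $H\to Ze^+e^-$ in any fixed window of the lepton-pair mass that excludes $s=0$. Let $\hat\Gamma$ and $\Gamma^\SM$ be the same quantity computed from $(\hat\Phi,\hat\Psi)$ and in the SM. We integrate \eqn{eq:Sbound} with the positive weight of \eqn{eq:rates}, sum over chiralities, and apply the triangle inequality. Finally we write $\Gamma=\GaH\,{\rm BR}$, where BR is the absolute branching ratio measured with the recoil method. This gives our main result: every theory obeying (A) and (B) satisfies
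\begin{align}
\label{eq:main}
\boxed{\ \left|\sqrt{\GaH\,{\rm BR}}-\sqrt{\hat\Gamma}\right|\le\varepsilon\sqrt{\Gamma^\SM},\qquad
\varepsilon=1.03\,\beta\sqrt{\frac{384\,M^2(\Omega_L+\Omega_R)}{G_L+G_R}}\ }
\end{align}
Inserting \eqn{eq:unit} and $G_L+G_R=0.03786$, unitarity alone gives
\begin{align}
\label{eq:901}
\varepsilon\le901\,\beta .
\end{align}
If $\hat\Gamma$ is close to its SM value, $\GaH$ differs from $\hat\Gamma/{\rm BR}$ by a relative amount of at most $2\varepsilon+\varepsilon^2$.

\subsection{Optimality of the bound}
\label{sec:optimal}

Suppose that all nodes $\pm E_i$ are used, so that $B$ is even. For one chirality, consider the two sets of form factors
\begin{align}
\label{eq:twins}
A_1=1\pm tB(u),\qquad A_2=A_3=0,\qquad t>0 .
\end{align}
Both obey (A) and (B). At every energy $E_i$ they reproduce the SM cross section and all SM angular distributions.

On the cut, $|B|=1$ implies $\sigma_\chi\le(1+t)^2\sigma_\chi^\SM$. From $\sqrt\lambda\le s-\mz^2$ we find, for $s\ge1$\,TeV$^2$,
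\begin{align}
\sigma_\chi^\SM\le\frac{G_\chi}{96\pi s}\left(1+\frac{12\mz^2s}{(s-\mz^2)^2}\right)\le1.11\,\frac{G_\chi}{96\pi s}.
\end{align}
A given limit on $\Omega_\chi$ is therefore respected for $t=0.84\,\eta_\chi-1$. If the limit is \eqn{eq:unit}, then $\sigma_\chi\le12\pi/s$ also holds at each energy.

In the decay region $B$ has a fixed sign. Since $u(E)/E$ increases with $E$,
\begin{align}
\beta\ge|B|\ge\prod_i(u_i^2-u_-^2)\ge\beta'\equiv\beta\prod_i\left(1-\frac{m_-^2}{E_i^2}\right).
\end{align}
For $t\beta\le1$, one of the two sets thus has $(\Gamma_\chi/\Gamma_\chi^\SM)^{1/2}\ge1+t\beta'$, and the other has $(\Gamma_\chi/\Gamma_\chi^\SM)^{1/2}\le1-t\beta'$. Any estimate based on the production data must be wrong by at least $t\beta'$ for one of them.

For any subset of the energies $250$, $350$ and $500$\,GeV we have $\beta'\ge0.96\,\beta$. For $\eta_\chi\ge200$, which includes the unitarity limit, it follows that $t\beta'\ge0.80\,\beta\eta_\chi$. This is within a factor $1.3$ of the upper bound $1.026\,\beta\eta_\chi$. The statement concerns amplitudes allowed by our assumptions; we do not construct Lagrangians for \eqn{eq:twins}.

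As an example, take the single energy $250$\,GeV and $M=5$\,TeV. Unitarity allows $t=680$ for both chiralities. The two partial widths are then about $2$ and $0.34$ times the SM value, with identical production data. The shape of the decay spectrum offers little help, because $B$ varies by only $2\%$ across it.

\subsection{Other final states}

The decay $H\to Ze^+e^-$ is rare. If the new sector couples only to the SM bosons, all decays $H\to Zf\bar f$ can be used instead. The amplitude is then linear in the isospin $T_3$ and the hypercharge $Y=Q-T_3$ of the fermion. With $F_\chi=g_\chi\Phi_\chi$ for the two electron chiralities, and given their relative sign,
\begin{align}
F_f=-2T_3F_L+(T_3-Y)F_R ,
\end{align}
and likewise for $\Psi$.

The sum over all fermions except the top quark, taken to be massless, is a quadratic form in $(F_L,F_R)$. Its diagonal entries are $21$ and $43/3$, and its off-diagonal entry is $-11$. The largest eigenvalue is below $29.17$, while the SM value of the form is $29.04\,(g_L^2+g_R^2)$. Since $1.026\sqrt{29.17/29.04}<1.03$, \eqn{eq:main} holds with the same $\varepsilon$ for the summed width, which is $29$ times larger.

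\section{Application to the linear collider}
\label{sec:LC}

\subsection{Dependence on the collision energies}

Table~\ref{tab:eps} evaluates \eqn{eq:901} for energies considered in Ref.~\cite{LMW}. Each additional energy reduces the bound by about $E_i^2/(4M^2)$. With all six nodes, the model dependence of $\GaH$ is below $0.6\%$ for $M\ge1.5$\,TeV and below $0.1\%$ for $M\ge2$\,TeV.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|l||c|c|c|c|c||c|}
\hline
Nodes [GeV] & $M=1$ & $1.5$ & $2$ & $3$ & $5$ & stat.\\\hline\hline
$\pm250$ & $1500$ & $640$ & $360$ & $160$ & $57$ & $1.9$\\\hline
$\pm250,\pm500$ & $110$ & $19$ & $5.8$ & $1.2$ & $0.15$ & $2.6$\\\hline
$-250,\pm350,\pm500$ & $32$ & $3.8$ & $0.85$ & $0.11$ & $0.0083$ & $1.0$\\\hline
$\pm250,\pm350,\pm500$ & $3.5$ & $0.27$ & $0.045$ & $0.0038$ & $0.00018$ & $5.5$\\\hline
\end{tabular}
\end{center}
\caption{Upper bound on $\varepsilon$ in \% from unitarity alone, rounded up, for different values of $M$ in TeV. The relative uncertainty of $\GaH$ is $2\varepsilon+\varepsilon^2$. The last column is the idealised statistical error in \% of the predicted decay rate, see Section~\ref{sec:stat}.}
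\label{tab:eps}
\end{table}

The bound improves under one further assumption, namely that the $J=1$ annihilation amplitude for $e^+e^-\to e^+e^-$ obeys an unsubtracted dispersion relation, as it does for $Z'$ exchange. Write its forward value as $2s\,\Pi(s)$. The optical theorem gives ${\rm Im}\,\Pi=\sigma^{J=1}_{\rm tot}/2\ge\sigma_\chi/2$. The states above $M$ then generate a contact interaction $-\frac12C_\chi(\bar e\gamma^\mu P_\chi e)^2$ with
\begin{align}
C_\chi=\frac1\pi\int_{M^2}^\infty\frac{ds}{s}\,{\rm Im}\,\Pi\ge\frac{\Omega_\chi}{2\pi}.
\end{align}
A limit $C_\chi\le4\pi/\Lambda^2$ therefore multiplies the entries of Table~\ref{tab:eps} by $\sqrt{2\pi/3}\,M/\Lambda$. The LEP limits on single operators, $\Lambda\gtrsim8$\,TeV~\cite{LEP}, already give a factor $0.18$ at $M=1$\,TeV.

\subsection{Statistical uncertainty}
\label{sec:stat}

We estimate the statistical error by linear propagation around the SM. We assume full acceptance, no background and equal luminosities for the two chiralities. This is an idealised estimate and not a projection for a real detector.

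Let $\gamma=|w|/(\mz E)$ be the boost of the $Z$ boson. Its longitudinal fraction is $\rho=\gamma^2/(\gamma^2+2)$. Varying \eqn{eq:alpha} gives
\begin{align}
\label{eq:stat}
\delta\Phi(\pm E)=\frac{\delta\sigma}{2\sigma}
+\left(1-\rho\pm\frac{1}{\gamma\mp1}\right)\frac{\delta\rho}{2\rho(1-\rho)} .
\end{align}
For $N$ events, $\delta\sigma/\sigma$ has variance $1/N$.

The fraction $\rho$ is the mean of $2-\frac52(\cos^2\vartheta+\cos^2\vartheta^*)$, where $\vartheta$ and $\vartheta^*$ are the production and decay angles of the $Z$ boson. The longitudinal distribution is $\sin^2\vartheta\sin^2\vartheta^*$, and the even part of the transverse one is $(1+\cos^2\vartheta)(1+\cos^2\vartheta^*)$. They give the second moments $11/7$ and $17/14$. Hence $\delta\rho$ has variance $(\frac{17}{14}+\frac5{14}\rho-\rho^2)/N$, and it is uncorrelated with $\delta\sigma$.

At $250$, $350$ and $500$\,GeV the bracket in \eqn{eq:stat} equals $5.33$, $1.62$ and $0.82$ for $+E$. For $-E$ it equals $0.12$, $0.02$ and $-0.05$. Thus $\Phi(-E)$ is essentially the square root of the normalised recoil cross section, whereas $\Phi(+250\,{\rm GeV})$ is poorly measured. This motivates the third row of Table~\ref{tab:eps}.

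As a representative point of the decay we take the endpoint, where $\cS=3\mz^2m_-^2\Phi(m_-)^2$. The Lagrange weights of the nodes $(-250,-350,350,-500,500)$\,GeV at $E=m_-$ are $(2.68,-2.50,0.51,0.50,-0.19)$. The relative error of the rate is then
\begin{align}
\left(\frac{9.4}{N_{250}}+\frac{15.0}{N_{350}}+\frac{1.1}{N_{500}}\right)^{1/2}.
\end{align}
This is $1.0\%$ for $(N_{250},N_{350},N_{500})=(5,2,2)\times10^5$, which corresponds to about $2$, $1.5$ and $3.5$\,ab$^{-1}$. The last column of Table~\ref{tab:eps} uses the same event numbers for all rows. The error of the branching ratio has to be added.

\section{Higher-order effects and additional singularities}
\label{sec:higher}

Loops of light particles produce cuts below $M$, which lie inside the disc. Such cuts are familiar from hadronic form factors~\cite{Gopal}. Suppose that they add to $f$ a Cauchy integral
\begin{align}
f_{\rm cut}(u)=\int\frac{d\mu(u')}{u'-u}
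\end{align}
that is square integrable on the circle. This function is analytic outside the disc and vanishes at infinity, so it has only negative Fourier modes. That is the only property of $c/u$ that we used. If the discontinuity $\mu$ is known, one therefore replaces $c/u$ by $c/u+f_{\rm cut}$ in \eqn{eq:interp}, and \eqn{eq:main} holds with the same $\varepsilon$.

An unknown part $\delta\mu$ causes an additional error. The interpolant of $1/(u'-u)$ in \eqn{eq:interp} is $[1-B(u)/B(u')]/(u'-u)$. Hence $f-\hat f$ receives the term
\begin{align}
\label{eq:extra}
B(u)\int\frac{d\,\delta\mu(u')}{B(u')\,(u'-u)} .
\end{align}
This also describes heavy leptons in the $t$-channel, which give the $J=1$ amplitude cuts at imaginary $E$ with $|E|\gtrsim M$. Their effect carries the same factor $B(u)$, but its coefficient is not bounded by $\Omega_\chi$.

We have not evaluated the SM loop corrections, initial state radiation or the effect of the finite $Z$ width. An experimental analysis has to include them. The off-shell Higgs contributions, found in Ref.~\cite{LMW} to be $0.02\%$, $0.30\%$ and $0.91\%$ at our three energies, have to be removed by a cut on the recoil mass.

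\section{Conclusions}
\label{sec:conclusions}

We have studied how the virtuality of the $Z$ boson affects the determination of the Higgs width by the recoil method. As a function of the signed energy, the decay amplitude can be interpolated between production amplitudes. Unitarity bounds the remainder by \eqn{eq:main}, to all orders in the heavy sector, and the bound is optimal within a factor $1.3$.

This turns the model independence of the recoil method, emphasised in Ref.~\cite{LMW}, into a quantitative statement, and it shows that more than one collision energy is required. With data at $250$, $350$ and $500$\,GeV, new physics above $1.5$\,TeV cannot bias the width by more than $0.6\%$, however strongly it is coupled. A version with an ideal statistical error of $1\%$ has a bias of at most $1.7\%$ for $M\ge2$\,TeV and $0.22\%$ for $M\ge3$\,TeV.

The gain over dimension-six fits lies in the generality of the result and in its proven error, rather than in statistical precision. The bound does not cover new light states in the amplitude or heavy leptons in the $t$-channel, unless their discontinuities are supplied. A calculation of the SM loop corrections and a detector-level study remain to be done.

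\end{document}
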